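\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathfrak A}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\cc}{\mathsf c}
\newcommand{\sss}{\mathsf s}
\newcommand{\bpar}{\beta_\parallel}
\newcommand{\Dpar}{D_\parallel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Diffusion approximation for Sisyphus cooling in dimension 2: L\'evy flights along channels}
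\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kinetic Fokker--Planck equations with heavy tail equilibria are the usual description of atoms cooled by lasers. We study the quantum master equation from which such models are formally obtained, for the standard optical lattice in dimension $2$. We prove that fast atoms gather in channels of momentum space, and that the limit equation is $\partial_tn+\kappa(|\partial_1|^\alpha+|\partial_2|^\alpha)n=0$. The order $\alpha$ is computed from the stationary state of the motion across a channel. It is in general not the order given by the large momentum Fokker--Planck approximation: there are lattices for which that approximation predicts normal diffusion, whereas the atom performs L\'evy flights.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

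We consider the Lindblad equation
\begin{equation}\label{master}
\partial_t\rho=-i\Big[\frac{|P|^2}2-U\sum_{j=1}^3B_j^*B_j,\rho\Big]
+\gamma\sum_{j=1}^3\Big(\int e^{-iu\cdot X}B_j\rho B_j^*e^{iu\cdot X}N_j(du)-\frac12\{B_j^*B_j,\rho\}\Big)
\end{equation}
for a density matrix $\rho_t$ on $L^2(\RR^2;\mathbb C^2)$. Here $X$ is the position, $P=-i\nabla$ is the momentum, $\{A,B\}=AB+BA$, and $U,\gamma>0$. With $E_+=\sin x_1\sin x_2$ and $E_-=\cos x_1\cos x_2$, the $B_j$ are the multiplication operators
\[
B_1=E_+\begin{pmatrix}1&0\\0&\frac13\end{pmatrix},\qquad
B_2=E_-\begin{pmatrix}\frac13&0\\0&1\end{pmatrix},\qquad
B_3=\frac{\sqrt2}3\begin{pmatrix}0&E_+\\E_-&0\end{pmatrix}.
\]
The measure $N_j$ is the law of $\sqrt2(n_1,n_2)$ when the unit vector $n\in\RR^3$ has density $\frac3{16\pi}(1+n_3^2)$ for $j=1,2$, and $\frac3{8\pi}(1-n_3^2)$ for $j=3$. The variances $\varsigma_j=\int u_1^2N_j(du)$ are $\frac35,\frac35,\frac45$.

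This is the standard model of Sisyphus cooling in two dimensions \cite{CBDM}, for the lattice geometry of \cite{HH}. An atom with a $\frac12\to\frac32$ transition moves in two crossed standing waves, at low saturation and with the Doppler effect neglected. The functions $E_\pm$ are the circular components of the field, $U$ is the depth of the lattice in recoil energies, $\gamma$ is the scattering rate and $u$ is the momentum of the emitted photon. The Wigner transform of \eqref{master} is a linear kinetic equation. Its collision operator depends on $x$, does not preserve positive functions, and has no explicit equilibrium.

We look for the equation satisfied by the law of $\eps X$ at time $t/\eps^\alpha$, as $\eps\to0$. The usual argument is formal. A fast atom crosses many cells between two collisions, so one averages the coefficients in $x$. This gives for the momentum the generator
\begin{equation}\label{bulk}
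\G=D\sum_{j=1}^2\Big(\partial_{p_j}^2-\frac{\beta}{p_j}\partial_{p_j}\Big),\qquad D=\frac{49\gamma}{180},\qquad\beta=\frac{5U}{147},
\end{equation}
which is the large momentum form of the Fokker--Planck operator with equilibrium $\prod_j(1+p_j^2)^{-\beta/2}$. According to Lebeau and Puel \cite{LP}, one then expects $\alpha=\frac{\beta+1}3$ for $1<\beta<5$, and normal diffusion for $\beta>5$.

Our purpose is to obtain the limit directly from \eqref{master}, and we shall see that this prediction is wrong. When $\beta>1$, one component of the momentum of a fast atom stays bounded most of the time. The average in the corresponding space variable is then not allowed. The atom travels along a channel of the lattice, and its friction depends on its quantum state across the channel.

\medskip
\noindent{\bf Outline of the paper.} We first recall what is known, state the main theorem and pass to the equation for observables. Section \ref{seccell} solves the cell equation. Section \ref{secspec} describes large momenta and constructs an approximate eigenvector and eigenvalue. Section \ref{secmom} concludes by the moment method.

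\subsection{Previous results}

\noindent{\bf The Fokker--Planck equation.} Fractional diffusion was obtained from linear Boltzmann equations in \cite{MMM,Me}. For the Fokker--Planck operator, which has no spectral gap, the basic result is the following. It is due to Lebeau and Puel when $\beta$ is not an integer, and to Fournier and Tardif in general.

\begin{theorem}[\cite{LP,FT1}]
Let $F=c_*(1+v^2)^{-\beta/2}$ be a probability density on $\RR$, with $1<\beta<5$, and let $\alpha=\frac{\beta+1}3$. The rescaled density of a solution of $\partial_tf+v\partial_xf=D\partial_v(F\partial_v(f/F))$ converges to a solution of $\partial_tn+\kappa|\partial_x|^\alpha n=0$, where
\begin{equation}\label{kappa}
\kappa=\frac{\pi\,3^{1-2\alpha}c_*D^{1-\alpha}}{\Gamma(\alpha)^2\sin(\pi\alpha/2)}.
\end{equation}
\end{theorem}

The cases $\beta>5$ and $\beta=5$ are in \cite{NP,CNP}, and $\beta\le1$ is in \cite{FT1}. Higher dimensions are treated in \cite{FT2,BM,DP,De}. In all these works the collision operator does not depend on $x$, the equilibrium is given and decays at the same rate in all directions, and $\alpha$ is read from that rate.

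\medskip
\noindent{\bf Cold atoms.} The Fokker--Planck description of Sisyphus cooling comes from \cite{CDC}. L\'evy diffusion was predicted in \cite{MEZ}, observed in \cite{SBAD} and analysed in \cite{BAK}. This theory is one-dimensional and rests on a semiclassical expansion and on spatial averaging; see the review \cite{ADKB}. Equation \eqref{master} was studied formally and numerically in \cite{CBDM}, where the special role of the channel directions was noticed.

\medskip
\noindent{\bf Quantum master equations.} Normal diffusion is proved for translation invariant Lindblad equations in \cite{CDM,Cl1}. A frictionless particle in a singular periodic potential is studied in \cite{Cl2}. We know of no earlier scaling limit for an optical lattice in dimension larger than one.

\subsection{Main theorem}

The \emph{transverse equation} is \eqref{master} written on $L^2(\RR;\mathbb C^2)$, with $E_+=\frac1{\sqrt2}\sin x$, $E_-=\frac1{\sqrt2}\cos x$, and each $N_j$ replaced by its first marginal. It describes the motion across a channel, and it determines the exponent.

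\begin{proposition}\label{proptrans}
Assume that $\beta>1$. For every solution of the transverse equation, the limit
\[
m=-\lim_{t\to\infty}\frac1t\int_0^t\Tr\big(\rho_{t'}\diag(\cos2X,-\cos2X)\big)\,dt'\in[-1,1]
\]
exists, and it depends only on $U$ and $\gamma$. Set
\begin{equation}\label{betapar}
\Dpar=D\Big(1+\frac{23}{49}m\Big),\qquad\bpar=\beta\,\frac{1-m}{1+\frac{23}{49}m}.
\end{equation}
Then $\bpar\le\beta+\frac32$ and, for fixed $U$,
\begin{equation}\label{jumping}
\lim_{\gamma\to\infty}\bpar=\frac{7\beta(7\beta+6)}{121\beta-30}.
\end{equation}
\end{proposition}

\begin{theorem}\label{main}
Let $U,\gamma>0$ be such that $\beta>1$ and $\bpar>1$.
\begin{enumerate}
\item For every solution of \eqref{master}, the time averages of the law of $P$ converge weakly to the same probability measure $\varpi$. Its tail is carried by the two axes: there is $c_*>0$ such that, for $\varphi\in C_c^\infty(\RR^2\setminus\{0\})$,
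\begin{equation}\label{tail}
\lim_{\Lambda\to\infty}\Lambda^{\bpar-1}\int\varphi(p/\Lambda)\,\varpi(dp)=c_*\int_\RR\big(\varphi(s,0)+\varphi(0,s)\big)\frac{ds}{|s|^{\bpar}}.
\end{equation}
\item Assume also that $\bpar\ne5$, and let $\alpha=\min(\frac{\bpar+1}3,2)$. Let $\rho^\eps$ be solutions of \eqref{master} whose initial momentum laws are tight, and let $n^\eps(t)$ be the law of $\eps X$ in the state $\rho^\eps_{t/\eps^\alpha}$. If $n^\eps(0)$ converges weakly to a probability measure $n_0$, then for every $t\ge0$ the measure $n^\eps(t)$ converges weakly to $n(t)$, where
\begin{equation}\label{limit}
\partial_t\hat n+\kappa\big(|\xi_1|^\alpha+|\xi_2|^\alpha\big)\hat n=0,\qquad n(0)=n_0.
\end{equation}
The constant $\kappa$ is positive. For $\bpar<5$ it is given by \eqref{kappa}, with $\Dpar$ in place of $D$.
\end{enumerate}
\end{theorem}

\begin{remark}
The limit \eqref{jumping} lies strictly between $1$ and $\beta$, and it is smaller than $5$ for $1<\beta\le11$. For these depths and large $\gamma$, the theorem therefore applies with $\alpha<\min(\frac{\beta+1}3,2)$. In particular the diffusion is anomalous for $5<\beta\le11$ and large $\gamma$, although \eqref{bulk} predicts normal diffusion.

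The cases $\beta\le1$, $\bpar\le1$ and $\bpar=5$ are not treated. We do not know whether $\beta>1$ implies $\bpar>1$ for every $\gamma$.
\end{remark}

The large momentum profile and the final moment argument come from \cite{LP,Me}. We also use perturbed test functions \cite{PSV}, at high energy as in \cite{HM}, and the splitting technique for the Poisson equation of a Markov chain \cite{Nu,GM}. Averaging against a transverse stationary state is the idea of the induced chains of \cite{FMM}. To apply these tools to \eqref{master} we need a regeneration structure for the quantum evolution (Lemma \ref{minor}), an averaging lemma in the channels (Lemma \ref{channel}), and Lyapunov functions which cross the other resonances (Lemma \ref{lyap}).

\medskip
\noindent{\bf Changing the unknown.} Let $d=2$ for \eqref{master} and $d=1$ for the transverse equation. We write $r=(1+|p|^2)^{1/2}$, and we identify a function of $p$ with the same function of $P$. An \emph{observable} is a sesquilinear form $A$ on $H^\infty(\RR^d)$ which is invariant under the translations of $\pi\ZZ^d$. For $W\ge0$, the notation $A=O(W)$ means $|(\phi|A\phi)|\le C(\phi|W\phi)$ for all $\phi$. Let $\A_s$ be the space of observables which are $O(r^s)$, with norm $\|A\|_s=\|r^{-s/2}Ar^{-s/2}\|$, and let $\A=\bigcup_s\A_s$. We say that $A$ is \emph{localized} in a set $\Sigma$ of momenta if $A=1_\Sigma A1_\Sigma$.

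Let $A^\tau$ be the translate of $A$ by $(\frac\pi2,\dots,\frac\pi2)$, and let $A_u=e^{iu\cdot X}Ae^{-iu\cdot X}$. This translation exchanges $E_+$ and $E_-$ up to sign. Hence the adjoint of the generator maps $\diag(A,A^\tau)$ to $\diag(LA,(LA)^\tau)$, where
\begin{equation}\label{L}
LA=i\Big[\frac{|P|^2}2+V,A\Big]+\gamma\sum_{j=1}^3\Big(\int b_jA^{(j)}_ub_j\,N_j(du)-\frac12\{b_j^2,A\}\Big)=:\frac i2[|P|^2,A]+QA.
\end{equation}
Here $A^{(1)}=A^{(2)}=A$, $A^{(3)}=A^\tau$, and
\[
b_1=E_+,\qquad b_2=\tfrac13E_-,\qquad b_3=\tfrac{\sqrt2}3E_-,\qquad V=-U\textstyle\sum_jb_j^2.
\]
The map $Q$ is an integral, against a finite measure, of maps $A\mapsto e^{ih\cdot X}A^{(j)}e^{ih'\cdot X}$ with $|h|,|h'|\le3$. It is bounded on each $\A_s$. We write $L_\perp$ for $L$ when we need to specify that $d=1$.

A finite sum $a(x,p)=\sum_{n\in2\ZZ^d}a_n(p)e^{in\cdot x}$ is identified with its Weyl quantization $\sum_ne^{in\cdot X/2}a_n(P)e^{in\cdot X/2}$. Then $\frac i2[|P|^2,a]=p\cdot\nabla_xa$ and, by the Cauchy--Schwarz inequality,
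\begin{equation}\label{band}
\pm\big(a_ne^{in\cdot x}+\bar a_ne^{-in\cdot x}\big)\le|a_n|(p+n/2)+|a_n|(p-n/2)
\end{equation}
as observables. The symbol of $e^{ih\cdot X}ae^{ih'\cdot X}$ is $e^{i(h+h')\cdot x}a(x,p+\frac{h'-h}2)$. Taylor's formula thus gives, for functions $\Phi(p)$, $g(p)$ and a trigonometric polynomial $c(x)$,
\begin{equation}\label{taylor}
Q\Phi=-\nabla V\cdot\nabla\Phi+\DD(x):\nabla^2\Phi+\cdots,\qquad Q(cg)=\gamma b_3^2(c^\tau-c)g+\cdots,
\end{equation}
where $\DD=\frac\gamma2\sum_j(\nabla b_j\otimes\nabla b_j+\varsigma_jb_j^2\,\mathrm{Id})$. The dots are trigonometric polynomials of bounded degree. Their coefficients are bounded by a constant times the supremum of $|\nabla^3\Phi|$, respectively $|\nabla g|$, on the ball $B(p,3)$.

\medskip
\noindent{\bf Rescaling.} Suppose that $\rho_0$ is localized in a bounded set of momenta. Then $r^N\rho_tr^N$ is trace class for all $N$ and $t$. Indeed, the free evolution commutes with $r$, and the other terms of \eqref{master} are bounded for the trace norm of $r^N\rho\,r^N$. For $A\in\A$ and $|\eta|\le1$ we set
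\[
\langle A\rangle_t^\eta=\Tr\big(\rho_t\,e^{i\eta\cdot X/2}\diag(A,A^\tau)e^{i\eta\cdot X/2}\big),\qquad\langle A\rangle_t=\langle A\rangle^0_t.
\]
Only the kinetic energy fails to commute with $e^{i\eta\cdot X/2}$, so
\begin{equation}\label{evol}
\frac d{dt}\langle A\rangle^\eta_t=\langle L_\eta A\rangle^\eta_t,\qquad L_\eta A=LA+\frac i2\{\eta\cdot P,A\}.
\end{equation}
The characteristic function of $\eps X$ at the point $\xi$ is $\langle1\rangle^\eta_t$ with $\eta=\eps\xi$. We put $\lambda=\eps^{1/3}$; the relevant momenta will be of size $1/\lambda$.

\section{Study of the cell equation}\label{seccell}

In this section $d=1$ or $2$. We write $LA=\J A-K^*A-AK$, with
\[
K=i\Big(\frac{|P|^2}2+V\Big)+\frac12\Big(1+\gamma\sum_jb_j^2\Big),\qquad\J A=A+\gamma\sum_j\int b_jA^{(j)}_ub_j\,N_j(du).
\]
The group $S_t=e^{-tK}$ commutes with $K$, and $\|K^n\phi\|$ is equivalent to the $H^{2n}$ norm. By interpolation and duality, on every $H^s$ the operators $S_t$ and $S_t^*$ have norm at most $C_se^{-t/2}$ for $t\ge-1$. Define
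\[
RA=\int_0^\infty S_t^*AS_t\,dt,\qquad T=R\J,\qquad R_2=(1+T)R.
\]
These maps preserve positivity, are bounded on each $\A_s$, and are continuous for bounded weak convergence in $\A_s$. The map $R$ is the inverse of $A\mapsto K^*A+AK$. Therefore
\begin{equation}\label{RL}
RL=T-1,\qquad R_2L=T^2-1,\qquad T1=1,\qquad c_sr^s\le R_2r^s\le C_sr^s.
\end{equation}

\subsection{Regeneration}

Let $\HH_q$ be the Bloch fibre with orthonormal basis $e_p=e^{ip\cdot x}$, $p\in q+2\ZZ^d$. Observables and $K$ act fibre by fibre. We begin by finding a plane wave whose energy is isolated in its fibre.

\begin{lemma}\label{isol}
For every integer $\Delta\ge1$ there is $p_0$ such that $\big||p|^2-|p_0|^2\big|\ge\Delta$ for all $p\in p_0+2\ZZ^d$, $p\neq p_0$.
\end{lemma}

\begin{proof}
For $d=1$ take $p_0=2\Delta+\frac12$. For $d=2$ we use the classical construction of gaps between sums of two squares. For $0<|j|\le9\Delta$, choose distinct primes $l_j\equiv3\pmod4$ larger than $9\Delta$. By Dirichlet's theorem there is a prime $N\equiv5\pmod{12}$ with $N+j\equiv l_j\pmod{l_j^2}$ for all these $j$. No $N+j$ is a sum of two squares. On the other hand $N=a^2+b^2$, uniquely up to order and signs, and $a,b$ have different parities and are not divisible by $3$.

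Take $p_0=(a,b)/3$. If $p\in p_0+2\ZZ^2$ and $||p|^2-|p_0|^2|<\Delta$, then $|3p|^2=N$ and $3p\equiv(a,b)\pmod6$. This forces $p=p_0$.
\end{proof}

Fix $\Delta$ large. The operator $K-\frac i2|P|^2$ is bounded. So, for $p$ near $p_0$, $K$ has on $\HH_p$ a simple eigenvalue $z_p$ at distance at least $1$ from the rest of the spectrum. Its Riesz projection is $\Pi_p\phi=(v_p^*|\phi)v_p$, where $v_p$ and $v_p^*$ are within $C/\Delta$ of $e_p$. These eigenfunctions are real analytic in $x$ and continuous in $p$.

Let $k_0=(1,\dots,1)$. We choose two small open balls $I,I'$ near $p_0$, the second being a small translate of the first in the direction $k_0$, so that $p+k_0-q$ stays in a compact subset of $\{|u|<\sqrt2\}$ for $p\in I$ and $q\in I'$. On such a compact set the density of $N_1=N_2$ is bounded below. Let $\Omega$ be the observable equal to $\phi\mapsto|(v_p^*|\phi)|^2$ on $\HH_p$ for $p\in I$, and to zero on the other fibres. Let $v\in H^\infty(\RR^d)$ have Bloch components $v_q$ for $q\in I'$, and zero otherwise.

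\begin{lemma}\label{minor}
There is $c>0$ such that $T^2A\ge\nu(A)\,\Omega$ for all $A\ge0$ in $\A$, where $\nu(A)=c\,(v|\J A\,v)$.
\end{lemma}

\begin{proof}
{\bf Step 1: selecting one band.} We use a biorthogonal function, as in control theory \cite{FR}. Let $p\in I\cup I'$. The eigenvalues $z$ of $K$ on $\HH_p$, counted with multiplicity, lie in a strip $\frac12\le\re z\le C$. By Weyl's inequality, $\sum|z|^{-2}\le\|K^{-1}\|^2_{HS}\le C$. Hence there is a Blaschke product $\mathcal B$ of the right half-plane whose zeros are the eigenvalues other than $z_p$, and
\[
|\mathcal B(z_p)|^{-2}=\prod_{z\ne z_p}\Big(1+\frac{4\re z\,\re z_p}{|z-z_p|^2}\Big)\le C.
\]
By the Paley--Wiener theorem, the function $z\mapsto\frac{(1+z_p)\mathcal B(z)}{(1+z)\mathcal B(z_p)}$ is the Laplace transform of some $f$ with $\|f\|_{L^2(0,\infty)}\le C$.

We have $\int_0^\infty f(t)S_t\,dt=\Pi_p$ on the generalized eigenvectors of $K$. They span a dense subspace, by Keldysh's theorem on bounded perturbations of a self-adjoint operator with Hilbert--Schmidt resolvent \cite[Ch.~V]{GK}. So the identity holds on $\HH_p$. The Cauchy--Schwarz inequality for the form $A\ge0$ now gives
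\begin{equation}\label{oneband}
(\phi|RA\,\phi)=\int_0^\infty(S_t\phi|AS_t\phi)\,dt\ge c\,|(v_p^*|\phi)|^2(v_p|Av_p),\qquad\phi\in\HH_p\cap C^\infty.
\end{equation}

{\bf Step 2: averaging over the recoil.} Let $p\in I$, $q\in I'$ and $u=p+k_0-q$. The operator $e^{-iu\cdot X}b_1$ maps $\HH_p$ to $\HH_q$, and $(e_q|e^{-iu\cdot X}b_1e_p)$ is a nonzero absolute constant. Since $\Delta$ is large, $|(v_q^*|e^{-iu\cdot X}b_1v_p)|$ is bounded below. We keep only the term $j=1$ in $\J$ and use \eqref{oneband} on $\HH_q$:
\[
(v_p|\J RA\,v_p)\ge c\int_{I'}(v_q|Av_q)\,dq.
\]
Using \eqref{oneband} on $\HH_p$ we get $R\J RA\ge c\,(v|Av)\,\Omega$. It remains to replace $A$ by $\J A$.
\end{proof}

\begin{lemma}\label{irred}
\begin{enumerate}
\item For every $\delta'>0$ there are $n$ and $C$ such that $r^{-3}\le\delta'r^{-2}+C\sum_{k=1}^nT^{2k}\Omega$.
\item If $A\in\A$, $A\ge0$ and $(v|(\J R)^{2k}A\,v)=0$ for all $k\ge1$, then $A=0$.
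\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{forward word} a vector
\[
S_{t_1}E^{1}e^{iu_1\cdot X}\cdots S_{t_{2k}}E^{2k}e^{iu_{2k}\cdot X}v_p,\qquad k\ge1,\quad t_i\ge0,\quad|u_i|<\sqrt2,\quad p\in I',
\]
where each $E^i$ is $E_+$ or $E_-$. \emph{Backward words} are defined in the same way with $S_t^*$, $v_p^*$ and $p\in I$. We claim that, for every $q$, the words of either kind which lie in $\HH_q$ span a dense subspace of $\HH_q\cap C^\infty$.

The two cases are identical. Let $\mathcal E$ be the closed span of the forward words in $\HH_q\cap C^\infty$. Words with $k=1$ and $t_1=t_2=0$ exist in every fibre, so $\mathcal E$ contains a nonzero analytic function. The space $\mathcal E$ is invariant under $S_t$, and under $Ee^{iu\cdot X}S_te^{-iu\cdot X}E'$ for small $u$ and $E,E'\in\{E_+,E_-\}$. Differentiating, it is invariant under $K$, $EE'$ and $EP_jE'$.

The smooth periodic functions $f$ with $f\mathcal E\subset\mathcal E$ form a closed algebra. It contains the functions $EE'$ and $E_-\partial_jE_+-E_+\partial_jE_-$. It is stable under $(f,g)\mapsto\nabla f\cdot\nabla g$, which is a multiple of $[[K,f],g]$. Write
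\[
\cc_j=\cos2x_j,\qquad\sss_j=\sin2x_j.
\]
If $d=1$, the products $EE'$ give $\cc_1$ and $\sss_1$. If $d=2$, the algebra contains $\sss_1$, $\sss_2$ and $\cc_1+\cc_2$. Taking twice the gradient product with $\sss_j$, it contains $\sss_j\cc_j$ and $\cc_j-2\sss_j^2\cc_j$, hence $\cc_j$. In both cases it contains all smooth periodic functions. Considering $[K,e^{2iX_j}]$, we see that $\mathcal E$ is also invariant under $P_j$. The derivatives of a nonzero analytic function have no common zero. So $\mathcal E$ contains a nonvanishing function $e^{iq\cdot x}\sum_i|f_i|^2$, and the claim follows.

Suppose that the first point fails. For each $n$ there are $q_n\in[0,2]^d$ and $\phi_n\in\HH_{q_n}$ with $\|r^{-1}\phi_n\|=1$ and
\[
1\ge(\phi_n|r^{-3}\phi_n)\ge\delta'+n\sum_{k=1}^n(\phi_n|T^{2k}\Omega\,\phi_n).
\]
Along a subsequence $q_n\to q$, and $e^{-iq_n\cdot x}\phi_n$ converges weakly in $H^{-1}$ and strongly in $H^{-3/2}$ of the torus. Its limit $e^{-iq\cdot x}\phi$ is not zero. Now $(\phi_n|T^{2k}\Omega\,\phi_n)$ dominates the integral of $|(\phi_n|\,\cdot\,)|^2$ over the backward words of length $2k$ in $\HH_{q_n}$, for a positive density in $(t_i,u_i)$. By Fatou's lemma and continuity in these parameters, $\phi$ annihilates every backward word in $\HH_q$. This contradicts the claim.

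In the second point, Fubini's theorem and continuity show that, for almost every $q$, the form $A$ vanishes on all forward words in $\HH_q$. As $A\ge0$, it vanishes on their closed span.
\end{proof}

\subsection{Solution of the cell equation}

A \emph{Lyapunov pair} is a pair $(\V,W)$ of nonnegative elements of $\A$ such that
\[
L\V\le-W+Cr^{-3}.
\]
An observable is \emph{integrable} if it is $O(W)$ for such a pair. By \eqref{evol},
\begin{equation}\label{apriori}
\langle\V\rangle_t+\int_0^t\langle W\rangle_{t'}\,dt'\le\langle\V\rangle_0+Ct.
\end{equation}
For $\sigma>2$ we consider the hypothesis
\begin{equation}\tag{H$_\sigma$}
\text{for each $s\in\,]0,\sigma[$ there is a Lyapunov pair $(\V_s,r^{s-2})$ with $cr^s\le\V_s\le Cr^s$.}
\end{equation}

\begin{proposition}\label{cell}
Assume {\rm(H$_\sigma$)}. There is a linear form $\varpi$ on integrable observables, with $\varpi(1)=1$, such that the following holds for $0<s<\sigma$.
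\begin{enumerate}
\item If $g\ge0$ is integrable, then $\varpi(g)\ge0$, with equality only for $g=0$.
\item If $A\in\A_s$ and $LA$ is integrable, then $\varpi(LA)=0$. If moreover $LA=0$, then $A$ is a constant.
\item If $g\in\A_{s-2}$ and $\varpi(g)=0$, the equation $L\psi=g$ has a solution with
\[
\|\psi\|_s+\textstyle\sum_j\|\{P_j,\psi\}\|_{s+1}\le C\|g\|_{s-2}.
\]
\item Let $A\in\A$ satisfy $A\ge-Cr^s$ and $\pm LA\le W$, for a Lyapunov pair $(\V,W)$. Then $\varpi(LA)\ge0$, and equality implies $A\le\V+Cr$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: the potential.} By Lemma \ref{minor}, the map $T_0A=T^2A-\nu(A)\Omega$ preserves positivity. From $1=T_01+\nu(1)\Omega$ we get $\sum_kT_0^k\Omega\le1/\nu(1)$. Each $T^{2j}\Omega$ is a finite positive combination of the $T_0^i\Omega$, so $\sum_kT_0^kT^{2j}\Omega$ is bounded too. By \eqref{RL} and Lemma \ref{irred},
\[
T_0\V_s\le\V_s+R_2L\V_s\le\V_s-2cr^{s-2}+Cr^{-3}\le\V_s-cr^{s-2}+C\sum_{j=1}^nT^{2j}\Omega.
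\]
Iterating, we obtain for all $N$
\begin{equation}\label{iter}
T_0^N\V_s+c\sum_{k<N}T_0^kr^{s-2}\le Cr^s.
\end{equation}
So $G=\sum_kT_0^k$ converges weakly and maps $\A_{s-2}$ to $\A_s$. For any Lyapunov pair we have $T_0\V\le\V-R_2W+Cr^{-1}$, hence
\begin{equation}\label{GW}
GR_2W\le\V+Cr.
\end{equation}
Finally, for $s<s'<\sigma$ and any $\delta'>0$, we have $r^s\le\delta'r^{s'}+C_{\delta'}r^{s'-2}$. With \eqref{iter} for $s'$, this shows that $T_0^NA\to0$ weakly for every $A\in\A_s$. In particular $G\Omega=1/\nu(1)$.

{\bf Step 2: the form $\varpi$.} Put $\varpi(g)=\nu(GR_2g)/\nu(GR_21)$. If $g\ge0$ and $\varpi(g)=0$, then $\nu(T_0^kR_2g)=0$ for all $k$. By induction $T^{2k}R_2g=T_0^kR_2g$, so $\nu(T^{2k+1}Rg)=0$ for all $k$. Lemma \ref{irred} gives $g=0$, which proves the first point.

We have $(T_0-1)A=R_2LA-\nu(A)\Omega$. If $R_2LA=R_2g$ with $g$ integrable, it follows that
\begin{equation}\label{Y}
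Y:=\lim_NT_0^NA=A+GR_2g-\frac{\nu(A)}{\nu(1)},\qquad\nu(Y)=\nu(GR_21)\,\varpi(g).
\end{equation}
For $A\in\A_s$ we know that $Y=0$. This proves the second point. With $g=0$, it also shows that the fixed points of $T^2$ in $\A_s$ are the constants.

In the fourth point we have $Y\ge0$, so $\varpi(LA)\ge0$. In case of equality, $\nu(Y)=0$ and $T^2Y=T_0Y=Y$. Lemma \ref{irred} gives $\J Y=0$, so $Y=0$. We conclude by \eqref{Y} and \eqref{GW}.

{\bf Step 3: existence.} Let $\psi=-GR_2g\in\A_s$. Then $\nu(\psi)=0$, so $(T^2-1)\psi=R_2g$. Thus $B=(T-1)\psi-Rg\in\A_s$ satisfies $TB=-B$. Being fixed by $T^2$, $B$ is constant, hence zero. This means $R(L\psi-g)=0$, that is $L\psi=g$.

Let $\tilde\psi=r^{-s/2}\psi r^{-s/2}$. Since $\frac i2[r^2,\psi]=g-Q\psi$, the commutator $[r^2,\tilde\psi]$ is bounded. By interpolation,
\begin{equation}\label{offdiag}
\|r^a\tilde\psi r^{-a}\|\le C\|g\|_{s-2}\qquad\text{for }|a|\le2.
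\end{equation}
The choice $a=\pm\frac12$ gives the bound on $\{P_j,\psi\}$.
\end{proof}

We note two consequences. First, $L$ commutes with the reflections $x_j\mapsto-x_j$ and with the exchange of the coordinates. For $2\le s<\sigma$, the kernel of $\varpi$ in $\A_{s-2}$ is $L\A_s\cap\A_{s-2}$, so $\varpi$ is invariant under these symmetries on $\A_{s-2}$. In particular it vanishes on observables of $\A_{s-2}$ which are odd under $(x,p)\mapsto(-x,-p)$.

Second, for bounded $A$ we have $A-\varpi(A)=L\psi$ with $\psi\in\A_2$. By \eqref{apriori} for some $\V_s$ with $s>2$, we also have $\langle r^2\rangle_t=o(t)$. Therefore
\begin{equation}\label{ergodic}
\lim_{t\to\infty}\frac1t\int_0^t\langle A\rangle_{t'}\,dt'=\varpi(A).
\end{equation}
This extends to all initial states by approximation in trace norm.

From now on $\theta$ is a smooth even function with $0\le\theta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We set $\zeta(p)=1-\theta(|p|)$.

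\begin{corollary}\label{local}
Assume {\rm(H$_\sigma$)}, and let $\Lambda'\ge3\Lambda\ge3$. Let $g$ be localized in $\{|p|\le3\Lambda\}$, with $\|g\|\le1$ and $\varpi(g)=0$. There is $\psi$, localized in $\{|p|\le2\Lambda'\}$, such that
\[
\|\psi\|\le C\Lambda^{3/2}\Lambda'^{1/2},\qquad\|L\psi-g\|\le C\Lambda^{3/2}\Lambda'^{-1/2}.
\]
\end{corollary}

\begin{proof}
Solve $L\psi_0=g$ with $\|\psi_0\|_{1/2}\le C\Lambda^{3/2}$. Set $\psi=\Theta\psi_0\Theta$, where $\Theta=\theta(|P|/\Lambda')$. Then $L\psi-g=Q(\Theta\psi_0\Theta)-\Theta(Q\psi_0)\Theta$. Each term of this difference involves only momenta $|p|\le2\Lambda'+3$, and contains a factor $\Theta(P+h)-\Theta(P)$ of norm at most $C/\Lambda'$.
\end{proof}

\subsection{The transverse equation: proof of Proposition \ref{proptrans}}

Let $d=1$ and $\cc=\cos2x$. One computes
\[
V=\frac U6\cc-\frac U3,\qquad\DD=D\Big(1+\frac\cc7\Big),\qquad\gamma b_3^2(V^\tau-V)=-2D\beta(\cc+\cc^2).
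\]
By \eqref{taylor}, for $\Phi=r^s$,
\begin{equation}\label{onedim}
L_\perp\Big(\Phi+\frac U6\cc\,\frac{\Phi'}p\Big)=D\Big(1+\frac\cc7\Big)\Phi''-2D\beta(\cc+\cc^2)\frac{\Phi'}p+O(r^{s-3}).
\end{equation}
A mode $g_n(p)e^{inx}$ of the right side with $n\ne0$ equals $L_\perp(\zeta g_ne^{inx}/(inp))+O(r^{s-3})$. Removing these modes gives a self-adjoint $A=r^s+O(r^{s-2})$ with
\[
L_\perp A=Ds(s-1-\beta)r^{s-2}+O(r^{s-3}).
\]
Hence (H$_{\beta+1}$) holds. Let $\varpi_\perp$ be the form given by Proposition \ref{cell}. By \eqref{ergodic}, $m$ exists and equals $-\varpi_\perp(\cc)$.

For $s=2$ there is no remainder in \eqref{onedim}. Applying $\varpi_\perp$, we obtain the energy balance
\begin{equation}\label{balance}
1-\frac m7=2\beta\big(\varpi_\perp(\cc^2)-m\big).
\end{equation}
Thus $m\ge-1/(2\beta-\frac17)$. By \eqref{betapar}, $\bpar\le\beta+\frac{72\beta}{98\beta-30}\le\beta+\frac32$.

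It remains to let $\gamma\to\infty$; in this paragraph the constants do not depend on $\gamma$. Let $\Lambda=\gamma^{2/3}$ and $\theta_\Lambda=\theta(p/\Lambda)$. Let $\Phi$ be even with $\Phi''=\theta_\Lambda$. Then $L_\perp\Phi=D(1+\frac\cc7)\theta_\Lambda+O(\Lambda+\gamma/\Lambda)$. Since $\varpi_\perp(L_\perp\Phi)=0$, \eqref{band} gives $\varpi_\perp(\theta_\Lambda)=O(\gamma^{-1/3})$. Next, $\sin4x$ is invariant under $\tau$, so
\[
L_\perp\Big(\frac{1-\theta_\Lambda}{4p}\sin4x\Big)=(1-\theta_\Lambda)\cos4x+O(\gamma/\Lambda^2).
\]
Hence $\varpi_\perp(\cos4x)=O(\gamma^{-1/3})$, and $\varpi_\perp(\cc^2)\to\frac12$. By \eqref{balance}, $m\to\frac{7(\beta-1)}{14\beta-1}$, which is \eqref{jumping}. \hfill$\square$

\section{Spectral study of the operator}\label{secspec}

From now on $d=2$, $\beta>1$ and $\sigma:=\bpar+1>2$.

\subsection{Large momenta: averaging in the channels}

Let $1=\varphi_0+\sum_\ell\varphi_\ell$ be a smooth radial dyadic partition of unity. Here $\ell$ runs over the powers of $2$ above a large constant, and $\varphi_\ell$ is supported in $\{\ell/2\le|p|\le2\ell\}$. The two \emph{channels} are described by
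\[
w_1=\sum_\ell\varphi_\ell\,\theta(p_2/\ell^{1/15}),\qquad w_2=\sum_\ell\varphi_\ell\,\theta(p_1/\ell^{1/15}),\qquad w=w_1+w_2\le1.
\]
We fix $\delta=\frac1{15}\min(1,\frac{\beta-1}2)$ and introduce the weights
\[
W_a=r^{a-\delta}+(1-w)r^a,
\]
which are smaller than $r^a$ inside the channels. Since $|\nabla w|\le Cr^{-\delta}$, we have $W_a(p+h)\le CW_a(p)$ for $|h|\le1$.

\begin{lemma}\label{channel}
Let $c=e^{inx_2}$ with $n\in\{\pm2,\pm4\}$, and let $g(p)$ satisfy $|g|+r|\nabla g|\le r^a$. There is an observable $A$, linear in $g$, such that $A=O(r^{a+1})$, $\{P_j,A\}=O(r^{a+2})$ and
\[
LA=c\,g-\varpi_\perp(c)\,w_1g+O(r^{a-\delta}).
\]
\end{lemma}

\begin{proof}
The term $c\varphi_0g$ goes into the remainder. Fix $\ell$, and put $g_\ell=\varphi_\ell g$, $\Lambda=\ell^{1/15}$ and $\theta_\Lambda=\theta(p_2/\Lambda)$. All the operators below are localized in $\{\ell/4\le|p|\le4\ell\}$. It is therefore enough to prove norm estimates for each $\ell$ and to sum.

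Outside the channel we take $A'=c(1-\theta_\Lambda)g_\ell/(inp_2)$. Its norm is $O(\ell^a/\Lambda)$, so
\[
LA'=c(1-\theta_\Lambda)g_\ell+O(\ell^a/\Lambda).
\]

Inside the channel we use the transverse equation. Let $\bar c=\varpi_\perp(c\theta_\Lambda)/\varpi_\perp(\theta_\Lambda)$. Since $r^{(\beta-1)/2}$ is integrable for $L_\perp$, we have $\bar c=\varpi_\perp(c)+O(\ell^{-\delta})$. Corollary \ref{local}, with $d=1$ and $\Lambda'=\Lambda^5$, gives $\psi$ localized in $\{|p_2|\le2\Lambda^5\}$ with
\[
\|\psi\|\le C\Lambda^4,\qquad\|L_\perp\psi-(c-\bar c)\theta_\Lambda\|\le C/\Lambda.
\]
The operator $1\otimes\psi$ commutes with $P_1$ and with functions of $X_1$. So \eqref{L} gives
\[
L(1\otimes\psi)=1\otimes L_\perp\psi+\cos2X_1\otimes\psi',
\]
where $\|\psi'\|\le C\Lambda^4$ and $\psi'$ is localized in $\{|p_2|\le2\Lambda^5+3\}$. Let $A''=g_\ell(P)(1\otimes\psi)$. Moving $g_\ell(P)$ through $Q$ costs $O(\ell^{a-1}\Lambda^4)$. Hence
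\[
LA''=(c-\bar c)\theta_\Lambda g_\ell+Z_++Z_-+O(\ell^a/\Lambda),\qquad Z_\pm=\tfrac12g_\ell(P)\big(e^{\pm2iX_1}\otimes\psi'\big).
\]
We have $\frac i2[P_1^2,Z_\pm]=\pm2i(P_1\mp1)Z_\pm$, and $|p_1|\ge\ell/4$ on the range of $Z_\pm$. Thus $A_\pm=(\pm2i(P_1\mp1))^{-1}Z_\pm$ has norm $O(\ell^{a-1}\Lambda^4)$, and
\[
LA_\pm=Z_\pm+\tfrac i2[P_2^2,A_\pm]+QA_\pm=Z_\pm+O(\ell^{a-1}\Lambda^{14})=Z_\pm+O(\ell^a/\Lambda).
\]
The sum over $\ell$ of $A'+A''-A_+-A_-$ is the required observable.
\end{proof}

The potential is
\[
V=-\frac U3+\frac U6(\cc_1+\cc_2)-\frac U6\big(\cos2(x_1+x_2)+\cos2(x_1-x_2)\big)=-\frac U3+\sum_kV_k,
\]
where $k$ runs over $(1,0)$, $(0,1)$, $(1,\pm1)$, and $V_k$ is a multiple of $\cos2k\cdot x$. We call a smooth function $\Phi(p)$ \emph{admissible} if $k\cdot\nabla\Phi=0$ on the line $k\cdot p=0$, for each of these $k$. We set
\[
[\Phi]_s=\sum_{1\le|i|\le3}\sup_p\,r^{|i|-s}|\partial^i\Phi|.
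\]
For admissible $\Phi$, the function $\Phi_k=k\cdot\nabla\Phi/(k\cdot p)$ satisfies $|\Phi_k|+r|\nabla\Phi_k|\le C[\Phi]_sr^{s-2}$, by Taylor's formula. Define
\begin{equation}\label{gphi}
g_\Phi(x,p)=\DD(x):\nabla^2\Phi-2D\beta(1+\cc_1)(1+\cc_2)\sum_{j=1}^2\cc_j\frac{\partial_j\Phi}{p_j}=\sum_ng_n(p)e^{in\cdot x}.
\end{equation}
Its average over $x_1$ is
\begin{equation}\label{partial}
D\Big[\Big(1-\frac{23}{49}\cc_2\Big)\partial_1^2\Phi-\beta(1+\cc_2)\frac{\partial_1\Phi}{p_1}+\Big(1+\frac{\cc_2}7\Big)\partial_2^2\Phi-2\beta(\cc_2+\cc_2^2)\frac{\partial_2\Phi}{p_2}\Big].
\end{equation}
In particular $g_0=\G\Phi$, with $\G$ as in \eqref{bulk}. The operator which governs the channels is
\[
\G_\parallel\Phi=\Dpar\sum_{j=1}^2w_j\Big(\partial_j^2\Phi-\frac{\bpar}{p_j}\partial_j\Phi\Big).
\]
A frequency $n$ of \eqref{gphi} is called \emph{oblique} if $n_1n_2\ne0$. Let $\vartheta>0$ be so small that, for oblique $n$, the sets $\{|n\cdot p|\le2\vartheta r\}$ do not meet the support of $w$.

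\begin{proposition}\label{corrector}
There is a linear map $\Phi\mapsto\Phi^\sharp$ on admissible functions, with $1^\sharp=1$ and $\Phi^\sharp$ self-adjoint for real $\Phi$, such that the following holds for every real $s$. If $[\Phi]_s\le1$, then $\Phi^\sharp-\Phi=O(r^{s-1})$, $\{P_j,\Phi^\sharp-\Phi\}=O(r^s)$ and
\begin{equation}\label{fine}
L\Phi^\sharp=\G_\parallel\Phi+(1-w)\G\Phi+\sum_{n\ \mathrm{oblique}}1_{|n\cdot p|\le\vartheta r}\,g_ne^{in\cdot x}+O(r^{s-2-\delta}).
\end{equation}
In particular,
\begin{equation}\label{coarse}
L\Phi^\sharp=\G_\parallel\Phi+O(W_{s-2}).
\end{equation}
\end{proposition}

\begin{proof}
We have $p\cdot\nabla_x\sum_kV_k\Phi_k=\nabla V\cdot\nabla\Phi$. Moreover $V_k^\tau=-V_k$ for $k=(1,0),(0,1)$, and $V_k^\tau=V_k$ for $k=(1,\pm1)$. So \eqref{taylor} gives
\[
L\Big(\Phi+\sum_kV_k\Phi_k\Big)=g_\Phi+O(r^{s-3}).
\]
For oblique $n$ we subtract $1_{|n\cdot p|>\vartheta r}\,g_ne^{in\cdot x}/(in\cdot p)$, which is $O(r^{s-3})$. This leaves the sum in \eqref{fine}. For $n=(0,n_2)\neq0$ we subtract the observable of Lemma \ref{channel}, and we do the same for $n=(n_1,0)\neq0$ with the coordinates exchanged.

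Collect the terms with a factor $w_1$, including $w_1g_0$. They give $w_1$ times the image of \eqref{partial} under $\varpi_\perp$. By \eqref{betapar} and \eqref{balance}, this image is
\[
\Dpar\Big(\partial_1^2\Phi-\frac{\bpar}{p_1}\partial_1\Phi\Big)+D\Big(1-\frac m7\Big)\Big(\partial_2^2\Phi-\frac{\partial_2\Phi}{p_2}\Big).
\]
On the support of $w_1$, the last bracket is $O(|p_2|r^{s-3})=O(r^{s-2-\delta})$. The second channel is similar. For real $\Phi$ we finally take the self-adjoint part, and we extend by linearity. Formula \eqref{coarse} follows from \eqref{fine} and \eqref{band}.
\end{proof}

\subsection{Lyapunov functions and tail of the equilibrium}

The oblique terms of \eqref{fine} have the same size as the main ones. We dominate them by making the Lyapunov function very concave across the corresponding rays. Let $(|p|,\omega)$ be polar coordinates, and let $\Psi_s=|p|^s\sin^22\omega$.

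\begin{lemma}\label{lyap}
Hypothesis {\rm(H$_\sigma$)} holds. Moreover, for $\delta<s<\sigma+\delta$, there is a Lyapunov pair $(\V,W_{s-2})$ with $\V\le C(\Psi_s+r^{s-\delta})$.
\end{lemma}

\begin{proof}
Let $0<s<\sigma+\delta$. By Proposition \ref{proptrans}, $s<\beta+3$. Hence both coefficients in
\[
\G\Psi_s=D|p|^{s-2}\big(8(1-\beta)\cos^22\omega+(s^2-2\beta s-8)\sin^22\omega\big)
\]
are negative.

Let $\omega_i$ be the angles of the rays orthogonal to an oblique frequency. We add to $\sin^22\omega$ the terms
\[
-\delta_1\,\theta\Big(\frac{\omega-\omega_i}{\delta_0}\Big)\sqrt{(\omega-\omega_i)^2+\delta_2^2},
\]
where $\delta_0$ is fixed so that their supports are disjoint and avoid the axes. Let $\tilde\Psi_s$ be the resulting homogeneous function of degree $s$. It has the symmetries of the square, so $\zeta\tilde\Psi_s$ is admissible. Uniformly in $\delta_2\le1$, the added terms are $O(\delta_1)$ in $C^1$, and their second derivatives are at most $C\delta_1$. We can thus fix $\delta_1$ so that $0\le\tilde\Psi_s\le\Psi_s$ and $\G\tilde\Psi_s\le-c|p|^{s-2}$.

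Consider the unit vector of angle $\omega_i$, and let $e$ be a unit normal to it. Denote by $\DD_n$ the Fourier coefficients of $\DD$. At this point, as $\delta_2\to0$, the coefficients \eqref{gphi} of $\tilde\Psi_s$ are
\[
g_0=-D\,\frac{\delta_1}{\delta_2}+O(1),\qquad g_n=-(e\cdot\DD_ne)\frac{\delta_1}{\delta_2}+O(1).
\]
The frequencies of $\DD$ lie in $\{0,\pm2\}^2$. So at most one nonzero pair $\pm n$ of them is parallel to $e$, and this happens only on the diagonals. In that case $D+2\re(e\cdot\DD_ne\,e^{in\cdot x})$ is the average of $e\cdot\DD e$ along a diagonal line. It is positive, because $E_+$ vanishes identically on no such line. Hence $2|e\cdot\DD_ne|<D$. For small $\delta_2$ we conclude that $g_0+\sum|g_n|<0$ on each of these rays, the sum being over the oblique $n$ orthogonal to the ray.

By continuity, if $\vartheta$ and $\delta_3\ge0$ are small, the coefficients of $\Phi=\zeta(\tilde\Psi_s+\delta_3|p|^s)$ satisfy, for large $p$,
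\[
g_0+\sum_{n\ \mathrm{oblique}}1_{|n\cdot p|\le2\vartheta r}\,|g_n|\le-cr^{s-2}.
\]
Also $\G_\parallel\tilde\Psi_s=O(r^{s-3})$, since $\tilde\Psi_s$ vanishes to second order on the axes. Then \eqref{fine} and \eqref{band} give
\[
L\Phi^\sharp\le\big(-c(1-w)+\delta_3\Dpar\,s(s-\sigma)\,w\big)r^{s-2}+Cr^{s-2-\delta}.
\]
For $s<\sigma$, take $\delta_3>0$. A multiple of $\Phi^\sharp$ plus a constant is then the required $\V_s$. For the second statement, take $\delta_3=0$ and $\V=C\Phi^\sharp+C'\V_{s-\delta}$, with $C$ large and then $C'$ large.
\end{proof}

Proposition \ref{cell} now applies to $L$. Let $\mathcal W$ be the set of finite sums of weights $r^a$ with $a<\sigma-2$ and $W_a$ with $a<\sigma-2+\delta$. They are integrable. If $W\in\mathcal W$, then $r^{\delta'}W\in\mathcal W$ for small $\delta'>0$.

We fix $\vartheta$ from now on. Let $\chi_1$ be smooth on $\RR^2\setminus\{0\}$, homogeneous of degree $0$, nonnegative and even in each variable. We take it equal to $1$ for $|p_2|\le|p_1|/4$ and to $0$ for $|p_2|\ge|p_1|/2$. Let $\chi_2(p_1,p_2)=\chi_1(p_2,p_1)$, and
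\[
h_j=\zeta\chi_j|p_j|^\sigma.
\]
These functions are admissible, and $\G_\parallel h_j=0$. So $Lh_j^\sharp=O(W_{\sigma-2})$ is integrable. Its mean value is the flux which fixes the tail.

\begin{lemma}\label{flux}
The number $c_*=\varpi(Lh_j^\sharp)/(2\sigma\Dpar)$ is positive and does not depend on $j$. Moreover \eqref{tail} holds, with $\varpi(\varphi(P/\Lambda))$ as the integral on the left side.
\end{lemma}

\begin{proof}
We have $h_j^\sharp\ge-Cr^{\sigma-1}$. By the fourth point of Proposition \ref{cell}, $\varpi(Lh_j^\sharp)\ge0$. Equality would give $h_j\le C(\Psi_\sigma+r^{\sigma-\delta})$, which is false near the $p_j$ axis.

Let $a=\sigma-2+\delta/2$. Up to $O(\Lambda^{-a}W_a)$, the function $\varphi(p/\Lambda)$ equals
\[
w_1\varphi(p_1/\Lambda,0)+w_2\varphi(0,p_2/\Lambda).
\]
By the reflection symmetry of $\varpi$, it is enough to study $\varpi(w_jf(p_j/\Lambda))$ for an even $f\in C_c^\infty(\RR\setminus\{0\})$. Let $\Theta$ be the even function with
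\[
\Theta(0)=0,\qquad\Theta'(s)=-s^{\bpar}\int_s^\infty f(t)\,t^{-\bpar}\,dt\quad(s>0).
\]
It solves $\Theta''-\bpar\Theta'/s=f$ and is constant at infinity. Near $0$ it equals $-\bar f|s|^\sigma/\sigma$, where $\bar f=\int_0^\infty ft^{-\bpar}dt$.

Let $\Phi=\Lambda^\sigma\zeta\chi_j\Theta(p_j/\Lambda)$. It is bounded and $[\Phi]_0<\infty$, so $\varpi(L\Phi^\sharp)=0$. The function $\Phi+\bar fh_j/\sigma$ vanishes for $|p|\le c\Lambda$, and $[\Phi+\bar fh_j/\sigma]_{a+2}\le C\Lambda^{-\delta/2}$. Thus \eqref{coarse} gives
\[
\frac{\bar f}\sigma\,\varpi(Lh_j^\sharp)=\Dpar\Lambda^{\sigma-2}\,\varpi\big(w_jf(p_j/\Lambda)\big)+O(\Lambda^{-\delta/2}).
\]
As $\varpi$ is invariant under the exchange of the coordinates, the left side does not depend on $j$, and \eqref{tail} follows.
\end{proof}

\subsection{Computation of the eigenvalue}

Assume that $\sigma\ne6$, so that $3\alpha=\min(\sigma,6)$. Fix $\xi$ with $\xi_1\xi_2\ne0$, and let $\eta=\lambda^3\xi$ with $\lambda\to0$. A family of observables is called \emph{negligible} if it is $O(\lambda^{3\alpha+\delta'}W)$ for some $\delta'>0$ and some $W\in\mathcal W$.

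\begin{proposition}\label{mode}
There is $\kappa>0$, as in Theorem \ref{main}, and there are observables $M^\lambda$ such that, with $\mu=\kappa(|\eta_1|^\alpha+|\eta_2|^\alpha)$,
\[
L_\eta M^\lambda+\mu\ \text{ is negligible},\qquad M^\lambda-1=O\big(\lambda+(\lambda r)^s\big)\ \text{ for some }s\in\,]0,\sigma[.
\]
\end{proposition}

We need two lemmas. The first one replaces an observable by its mean value.

\begin{lemma}\label{average}
Let $g=O(W)$, with $W\in\mathcal W$, be independent of $\lambda$. There is $\psi$ with $\|\psi\|\le C/\lambda$ such that $\lambda^{3\alpha}\big(L_\eta\psi-g+\varpi(g)\big)$ is negligible.
\end{lemma}

\begin{proof}
We may assume that $W\ge1$. Let $\Lambda=\lambda^{-y}$ with $y>0$ small, let $\Theta=\theta(|P|/\Lambda)$, and set
\[
\tilde g=\Theta g\Theta-\frac{\varpi(\Theta g\Theta)}{\varpi(\Theta^2)}\Theta^2.
\]
By the Cauchy--Schwarz inequality, $g-\Theta g\Theta$ and $1-\Theta^2$ are $O(\Lambda^{-\delta'/2}r^{\delta'}W)$. For small $\delta'$, the same is then true of $g-\varpi(g)-\tilde g$.

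We have $\varpi(\tilde g)=0$ and $\|\tilde g\|\le C\Lambda^\sigma$. Corollary \ref{local} with $\Lambda'=1/\lambda$ gives $\psi$ with $\|\psi\|\le C\Lambda^{\sigma+3/2}\lambda^{-1/2}$. Since $\|\{\eta\cdot P,\psi\}\|\le C\lambda^2\|\psi\|$, we get $\|L_\eta\psi-\tilde g\|\le C\Lambda^{\sigma+3/2}\lambda^{1/2}$. This is enough when $y$ is small.
\end{proof}

The second one describes the profile of \cite{LP}, up to complex conjugation.

\begin{lemma}\label{profile}
Let $2<\sigma<6$. There is a solution $H$ of $H''-\bpar H'/s+isH=0$ on $\RR\setminus\{0\}$, with $H(-s)=\overline{H(s)}$, which decays rapidly at infinity with all its derivatives. As $s\to0$,
\[
\re H=1-k_\alpha|s|^\sigma+O(|s|^b),\qquad\im H=O(|s|^a),\qquad k_\alpha=\frac{9^{-\alpha}\pi}{2\sin(\frac{\pi\alpha}2)\Gamma(\alpha)\Gamma(\alpha+1)},
\]
for every $b<\min(6,\sigma+3)$ and every $a<\sigma$ with $a\le3$. These estimates may be differentiated.
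\end{lemma}

\begin{proof}
For $s>0$ take $H=\frac2{\Gamma(\alpha)}(\frac z2)^\alpha\mathrm K_\alpha(z)$, where $z=\frac23e^{-i\pi/4}s^{3/2}$ and $\mathrm K_\alpha$ is the modified Bessel function. If $\alpha\neq1$, the series of $\mathrm K_\alpha$ gives
\[
H=F_+(is^3)-9^{-\alpha}e^{-i\pi\alpha/2}\,\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\,s^\sigma F_-(is^3),
\]
where $F_\pm$ are entire, have real coefficients, and $F_\pm(0)=1$. If $\alpha=1$, it gives
\[
H=1+\tfrac{z^2}2(\log z+C)+O(z^4\log z)
\]
with $C$ real, and the real part of the second term is $-\pi s^3/18$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mode} for $\sigma<6$]
{\bf Step 1: the test function.} Let $a_j$ be the real cube root of $\xi_j/\Dpar$, and
\[
F(p)=\sum_{j=1}^2\chi_j(p)H(a_jp_j)+(1-\chi_1-\chi_2)(p)\,\theta(|p|),\qquad f_0(p)=1+\zeta(p)\big(F(\lambda p)-1\big).
\]
Near the $p_j$ axis $F$ depends only on $p_j$, and near the diagonals it is radial. So $f_0$ is admissible. Its real part is even and its imaginary part is odd. It decays rapidly for $|p|\ge1/\lambda$, and
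\begin{equation}\label{exact}
\G_\parallel f_0=-i\sum_jw_j\eta_jp_jf_0.
\end{equation}
We remove the imaginary part below an intermediate scale $\Lambda=\lambda^{-y}$, by setting
\[
f=\re f_0+i\,\zeta(p/\Lambda)\im f_0.
\]
If $\sigma>3$, we take $a=3$ and $y<1$ close to $1$. If $\sigma\le3$, we take $y=\frac1{10}$ and $a\in\,]2,\sigma[$ close to $\sigma$. In both cases we can ensure $(\sigma-a)(1-y)<y\delta/2$, so that
\begin{equation}\label{negl}
\lambda^a\Lambda^{a-\sigma-\delta/2}\,W_{\sigma-2+\delta/2}\quad\text{is negligible.}
\end{equation}
Let $k_j=k_\alpha|a_j|^\sigma$ and $\sigma<b<\min(\sigma+\delta,6)$. By Lemma \ref{profile},
\[
\Big[\re f+\lambda^\sigma\sum_jk_jh_j\Big]_b\le C\lambda^b,\qquad[\im f]_{\sigma+\delta/2}\le C\lambda^a\Lambda^{a-\sigma-\delta/2},
\]
and $[f]_s\le C_s\lambda^s$ for all $s\le a$. We apply \eqref{coarse} to the first two functions. Next we choose $s\le a$ with $\sigma-3<s<\sigma-2$, and see that $\{\eta\cdot P,f^\sharp-f\}=O(\lambda^{3+s}r^s)$ is negligible. Altogether,
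\begin{equation}\label{residual}
L_\eta f^\sharp=-\lambda^\sigma\sum_jk_jLh_j^\sharp+q+\text{negligible},\qquad q(p)=\G_\parallel f+i\,\eta\cdot p\,f.
\end{equation}

{\bf Step 2: the function $q$.} For $|p|\ge2\Lambda$ we have $f=f_0$, and \eqref{exact} gives $q=i\sum_j(1-w_j)\eta_jp_jf_0$. Since $(1-w_j)|p_j|\le CW_1$ and $f_0$ decays, $|q|\le C\lambda^aW_{a-2}$ there. This part is negligible by \eqref{negl}.

For $|p|\le2\Lambda$ we have $\re q=\sum_jw_j\eta_jp_j\im f_0-\eta\cdot p\,\im f$. Hence, for small $\delta'>0$,
\[
|\re q|\le C\lambda^{3+a}r^{1+a}\le C\lambda^\sigma(\lambda\Lambda)^{3+a-\sigma}\Lambda^{\delta'}r^{\sigma-2-\delta'}.
\]
This is negligible, because $3+a>\sigma$ and $y<1$.

There remains $q_0=1_{|p|\le2\Lambda}\im q$, which satisfies $|q_0|\le C\lambda^ar^{a-2}$. It is odd, so $\varpi(q_0)=0$. We construct $\psi_0$ such that $L_\eta\psi_0-q_0$ is negligible.

If $\sigma>3$, let $0<s<\sigma-3$. Proposition \ref{cell} gives $\psi_0=O(\lambda^3\Lambda^{3-s}r^s)=O((\lambda r)^s)$ with $L\psi_0=q_0$ and
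\[
\{\eta\cdot P,\psi_0\}=O(\lambda^6\Lambda^{3-s}r^{s+1})=O\big(\lambda^\sigma(\lambda\Lambda)^{6-\sigma}\Lambda^{\sigma-3-s}\,r^{s+1}\big).
\]
This is negligible when $s$ is close to $\sigma-3$.

If $\sigma\le3$, then $\|q_0\|\le C\lambda^a\Lambda$. Corollary \ref{local} with $\Lambda'=1/\lambda$ gives $\|\psi_0\|\le C\lambda^{a-3/4}\le C\lambda$ and $\|L_\eta\psi_0-q_0\|\le C\lambda^{a+1/4}$. This is negligible since $a$ is close to $\sigma$.

{\bf Step 3: conclusion.} Let $\psi_j$ be given by Lemma \ref{average} for $g=Lh_j^\sharp$, and set
\[
M^\lambda=f^\sharp-i\psi_0+\lambda^\sigma\sum_jk_j\psi_j.
\]
We have $f^\sharp-1=O((\lambda r)^s)$ for every $s\in\,]0,a]$, so $M^\lambda-1$ satisfies the required bound. By \eqref{residual} and Lemma \ref{flux}, $L_\eta M^\lambda+\mu$ is negligible for
\[
\mu=2\sigma\Dpar c_*\lambda^\sigma(k_1+k_2)=2\sigma k_\alpha c_*\Dpar^{1-\alpha}\big(|\eta_1|^\alpha+|\eta_2|^\alpha\big).
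\]
Since $\sigma=3\alpha$, the coefficient is \eqref{kappa} with $\Dpar$ in place of $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mode} for $\sigma>6$]
The observable $\xi\cdot P$ is odd. So there is a self-adjoint $Z\in\A_3$ with $LZ=-\xi\cdot P$, unique up to a constant. The observable $g=\frac12\{\xi\cdot P,Z\}$ is $O(r^4)$, and $r^4\in\mathcal W$. With $\psi$ from Lemma \ref{average}, set
\[
M^\lambda=1+i\lambda^3Z+\lambda^6\psi.
\]
Then $L_\eta M^\lambda+\lambda^6\varpi(g)$ is negligible. The number $\varpi(g)$ is a quadratic form in $\xi$ with the symmetries of the square, so it equals $\kappa|\xi|^2$.

It remains to prove that $\kappa>0$. By \eqref{offdiag}, $Z$ maps $H^3$ to $L^2$, and by its equation it maps $H^5$ to $H^2$. So $Z^2\in\A_6$, and \eqref{L} gives
\[
L(Z^2)=\mathcal C-2g,\qquad(\phi|\mathcal C\phi)=\gamma\sum_j\int\big\|(Z_u^{(j)}b_j-b_jZ)\phi\big\|^2N_j(du).
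\]
For large $C$, $(C\V_6-Z^2,\mathcal C)$ is a Lyapunov pair. Thus $\mathcal C$ is integrable and $2\varpi(g)=\varpi(\mathcal C)\ge0$.

Suppose that $\varpi(g)=0$. Then $\mathcal C=0$, so $Z_ub_1=b_1Z$ for $|u|<\sqrt2$. Taking adjoints and comparing with $u=0$, we get $b_1(Z_u-Z)=0$. Hence $Z_u=Z$ for all $u$. As $Q$ commutes with $A\mapsto A_u$, the diagonal element $(e_p|LZ\,e_p)=(e_p|QZ\,e_p)$ does not depend on $p$. This contradicts $LZ=-\xi\cdot P$.
\end{proof}

\section{Proof of Theorem \ref{main}: moment method}\label{secmom}

\subsection{A priori estimates}

In this subsection $\rho_0$ is localized in a fixed ball of momenta, and all estimates are uniform among such states. By \eqref{apriori} and Lemma \ref{lyap},
\begin{equation}\label{moments}
\langle r^s\rangle_t\le C(1+t)\quad(s<\sigma),\qquad\int_0^t\langle W\rangle_{t'}\,dt'\le C(1+t)\quad(W\in\mathcal W).
\end{equation}
These weights change by a bounded factor when $p$ is shifted by $\eta/2$. By the Cauchy--Schwarz inequality, $A=O(W)$ therefore implies $|\langle A\rangle_t^\eta|\le C\langle W\rangle_t$, and the same holds with $r^s$ in place of $W$.

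We also need to know that, at any given time, the atom is unlikely to be in the middle of a long flight.

\begin{lemma}\label{tight}
For $0<s<\sigma$ and $t_0>0$, we have $\sup_{t\le t_0\lambda^{-\sigma}}\lambda^s\langle r^s\rangle_t\to0$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
By H\"older's inequality we may assume that $s>2$. Let $s<s'<\sigma$ and $\Lambda\ge1$. We have $r^s\le\Lambda^2r^{s-2}+\Lambda^{s-s'}r^{s'}$. With (H$_\sigma$) and \eqref{moments}, this gives, for $t\le t_0\lambda^{-\sigma}$,
\[
\frac d{dt}\langle\V_s\rangle_t\le-c\Lambda^{-2}\langle\V_s\rangle_t+C\Lambda^{s-s'-2}\lambda^{-\sigma}+C.
\]
Hence $\langle r^s\rangle_t\le C(\Lambda^2+\Lambda^{s-s'}\lambda^{-\sigma})$. For $\Lambda=\lambda^{-1-\delta'}$ we obtain
\[
\lambda^s\langle r^s\rangle_t\le C\big(\lambda^{s-2-2\delta'}+\lambda^{s'-\sigma+\delta'(s'-s)}\big).
\]
Choose $\delta'<(s-2)/2$, and then $s'$ close to $\sigma$.
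\end{proof}

\subsection{Weak limit}

By \eqref{ergodic} and \eqref{moments}, the time averages of the law of $P$ are tight and converge to the restriction of $\varpi$ to functions of $p$. This holds for every initial state, by approximation in trace norm. With Lemma \ref{flux}, it proves the first part of Theorem \ref{main}.

For the second part, suppose first that the $\rho_0^\eps$ are localized in a fixed ball of momenta. Fix $t_0>0$ and $\xi$ with $\xi_1\xi_2\ne0$. By \eqref{evol},
\[
\frac d{dt}\langle M^\lambda\rangle_t^\eta+\mu\langle M^\lambda\rangle^\eta_t=\langle L_\eta M^\lambda+\mu\rangle_t^\eta+\mu\langle M^\lambda-1\rangle_t^\eta.
\]
We work on the interval $0\le t\le t_0\lambda^{-3\alpha}$. By Proposition \ref{mode} and Lemma \ref{tight}, $\langle M^\lambda-1\rangle^\eta_t$ tends to $0$ uniformly on it. By \eqref{moments}, the integral of the modulus of the first term on the right is $O(\lambda^{\delta'})$. Since $\mu=\kappa\eps^\alpha(|\xi_1|^\alpha+|\xi_2|^\alpha)$ and $\eps^\alpha=\lambda^{3\alpha}$, Duhamel's formula gives
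\begin{equation}\label{final}
\sup_{t\le t_0}\Big|\langle1\rangle^{\eps\xi}_{t/\eps^\alpha}-e^{-\kappa t(|\xi_1|^\alpha+|\xi_2|^\alpha)}\langle1\rangle_0^{\eps\xi}\Big|\longrightarrow0.
\end{equation}

Now suppose only that the initial momentum laws are tight. Project $\rho_0^\eps$ on $\{|p|\le\Lambda\}$ and normalize it. The error in trace norm is at most $C(\Tr\rho_0^\eps1_{|P|>\Lambda})^{1/2}$, which is small uniformly in $\eps$ for large $\Lambda$. The evolution does not increase this error. So \eqref{final} still holds.

Thus the Fourier transform of $n^\eps(t)$ converges almost everywhere to $e^{-\kappa t(|\xi_1|^\alpha+|\xi_2|^\alpha)}\hat n_0$. By dominated convergence, $n^\eps(t)\to n(t)$ in the sense of distributions. Since $n(t)$ is a probability measure, the convergence is weak. This completes the proof of Theorem \ref{main}. \hfill$\square$

\begin{thebibliography}{CBDM}\small

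\bibitem[ADKB]{ADKB} G. Afek, N. Davidson, D. A. Kessler, E. Barkai. Colloquium: Anomalous statistics of laser-cooled atoms in dissipative optical lattices. \emph{Rev. Mod. Phys.} 95 (2023), 031003.

\bibitem[BAK]{BAK} E. Barkai, E. Aghion, D. A. Kessler. From the area under the Bessel excursion to anomalous diffusion of cold atoms. \emph{Phys. Rev. X} 4 (2014), 021036.

\bibitem[BM]{BM} E. Bouin, C. Mouhot. Quantitative fluid approximation in transport theory: a unified approach. \emph{Probab. Math. Phys.} 3 (2022).

\bibitem[CBDM]{CBDM} Y. Castin, K. Berg-S{\o}rensen, J. Dalibard, K. M{\o}lmer. Two-dimensional Sisyphus cooling. \emph{Phys. Rev. A} 50 (1994), 5092.

\bibitem[CDC]{CDC} Y. Castin, J. Dalibard, C. Cohen-Tannoudji. The limits of Sisyphus cooling. In \emph{Light Induced Kinetic Effects on Atoms, Ions and Molecules}, ETS Editrice, Pisa, 1991.

\bibitem[CNP]{CNP} P. Cattiaux, E. Nasreddine, M. Puel. Diffusion limit for kinetic Fokker--Planck equation with heavy tails equilibria: the critical case. \emph{Kinet. Relat. Models} 12 (2019).

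\bibitem[Cl1]{Cl1} J. Clark. Diffusive limit for a quantum linear Boltzmann dynamics. arXiv:1011.2439.

\bibitem[Cl2]{Cl2} J. Clark. Suppressed dispersion for a randomly kicked quantum particle in a Dirac comb. arXiv:1008.4502.

\bibitem[CDM]{CDM} J. Clark, W. De Roeck, C. Maes. Diffusive behavior from a quantum master equation. arXiv:0812.2858.

\bibitem[De]{De} D. Dechicha. On the spectral problem and fractional diffusion limit for Fokker--Planck with(-out) drift and for a general heavy tail equilibrium. arXiv:2412.00865.

\bibitem[DP]{DP} D. Dechicha, M. Puel. Fractional diffusion for Fokker--Planck equation with heavy tail equilibrium: an \`a la Koch spectral method in any dimension. \emph{Asymptot. Anal.} (2024).

\bibitem[FR]{FR} H. O. Fattorini, D. L. Russell. Exact controllability theorems for linear parabolic equations in one space dimension. \emph{Arch. Rational Mech. Anal.} 43 (1971).

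\bibitem[FMM]{FMM} G. Fayolle, V. A. Malyshev, M. V. Menshikov. \emph{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press, 1995.

\bibitem[FT1]{FT1} N. Fournier, C. Tardif. One dimensional critical kinetic Fokker--Planck equations, Bessel and stable processes. \emph{Comm. Math. Phys.} 381 (2021).

\bibitem[FT2]{FT2} N. Fournier, C. Tardif. Anomalous diffusion for multi-dimensional critical kinetic Fokker--Planck equations. \emph{Ann. Probab.} 48 (2020).

\bibitem[GM]{GM} P. W. Glynn, S. P. Meyn. A Liapounov bound for solutions of the Poisson equation. \emph{Ann. Probab.} 24 (1996).

\bibitem[GK]{GK} I. C. Gohberg, M. G. Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. American Mathematical Society, 1969.

\bibitem[HM]{HM} M. Hairer, J. C. Mattingly. Slow energy dissipation in anharmonic oscillator chains. \emph{Comm. Pure Appl. Math.} 62 (2009).

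\bibitem[HH]{HH} A. Hemmerich, T. W. H\"ansch. Two-dimensional atomic crystal bound by light. \emph{Phys. Rev. Lett.} 70 (1993), 410.

\bibitem[LP]{LP} G. Lebeau, M. Puel. Diffusion approximation for Fokker Planck with heavy tail equilibria: a spectral method in dimension 1. \emph{Comm. Math. Phys.} 366 (2019), 709--735.

\bibitem[MEZ]{MEZ} S. Marksteiner, K. Ellinger, P. Zoller. Anomalous diffusion and L\'evy walks in optical lattices. \emph{Phys. Rev. A} 53 (1996), 3409.

\bibitem[Me]{Me} A. Mellet. Fractional diffusion limit for collisional kinetic equations: a moments method. \emph{Indiana Univ. Math. J.} 59 (2010).

\bibitem[MMM]{MMM} A. Mellet, S. Mischler, C. Mouhot. Fractional diffusion limit for collisional kinetic equations. \emph{Arch. Ration. Mech. Anal.} 199 (2011), 493--525.

\bibitem[NP]{NP} E. Nasreddine, M. Puel. Diffusion limit of Fokker--Planck equation with heavy tail equilibria. \emph{ESAIM Math. Model. Numer. Anal.} 49 (2015).

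\bibitem[Nu]{Nu} E. Nummelin. \emph{General Irreducible Markov Chains and Non-Negative Operators}. Cambridge University Press, 1984.

\bibitem[PSV]{PSV} G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.

\bibitem[SBAD]{SBAD} Y. Sagi, M. Brook, I. Almog, N. Davidson. Observation of anomalous diffusion and fractional self-similarity in one dimension. \emph{Phys. Rev. Lett.} 108 (2012), 093002.

\end{thebibliography}

\end{document}
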